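\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\cB}{\mathcal B}
\newcommand{\seq}{\subseteq}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Free completions of hexagonal planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study projective planes in which every quadrangle generates a copy of $\PG(2,\F)$, where $\F$ is a prime field. All such planes satisfy the hexagonal condition. We show that, if $\F$ has characteristic different from $2$ and $3$, then any such plane embeds in another one in which the Reidemeister condition fails. Thus the hexagonal condition does not imply the little Desargues theorem, which settles a question going back to the work of Moufang in the 1930s. We also obtain, for each prime $p\geq 5$, an infinite non-Desarguesian plane in which every quadrangle generates a subplane of order $p$. The proofs use a form of free completion in which whole subplanes are adjoined over closed sets, and a description of the configurations that a quadrangle can generate before its subplane has been adjoined.
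\end{abstract}

\section{Introduction}

Infinite projective planes are often built in two moves. One first amalgamates some planes freely over closed subsets, and then supplies the missing joins and intersections as freely as possible. This is an efficient way to make a closure theorem fail, since the free completion never produces an unexpected incidence. For the same reason, it is poorly suited to making a closure theorem hold. Each incidence that we insert by hand creates new instances of the theorem, and these may force us to identify elements that were meant to stay distinct.

We show that the method can nevertheless be made to work for the \emph{hexagonal condition}. Let $e_1,e_2,e_3$ be distinct points on a line $\ell$, and let $o$ be a point off $\ell$. Project the line $oe_1$ to $oe_3$ from $e_2$, then to $oe_2$ from $e_1$, and then back to $oe_1$ from $e_3$. The condition says that the square of this projectivity is always the identity. Given a prime field $\F$, call a projective plane an \emph{$\F$-plane} if each of its quadrangles generates a subplane isomorphic to $\PG(2,\F)$. Every instance of the hexagonal condition takes place in the subplane generated by a quadrangle, so $\F$-planes are hexagonal. Our main result is that, when $\F$ has characteristic different from $2$ and $3$, any family of $\F$-planes embeds in an $\F$-plane which is not a Moufang plane (Theorem~\ref{thm:main}). In Section~\ref{sec:small}, we analyze some configurations with at most thirteen elements. In Section~\ref{sec:step}, we describe one step of the completion and show that it can be iterated (Theorem~\ref{thm:step}). In Section~\ref{sec:planes}, we pass to the limit. There are three lines of earlier work to mention.

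The first concerns the dependence between closure theorems. Moufang \cite{Mou31} showed that a special case of Desargues's theorem with eight free parameters, her $D_8$, governs the subplanes generated by four points. This is a form of the hexagonal condition. She then connected the nine-parameter theorem of the complete quadrilateral, $D_9$, with alternative division rings \cite{Mou33}. The planes over these rings, now called Moufang planes, are the ones satisfying the little Desargues theorem. There is a classical chain of implications
\[
\text{little Desargues}\ \Rightarrow\ \text{little Pappus}\ \Rightarrow\ \text{Reidemeister}\ \Rightarrow\ \text{hexagonal},
\]
in which the last two conditions refer to triples of collinear points (see \cite{Dem,Pic,Sko}). For smooth webs in the real plane, the hexagonal condition already forces the web to be locally parallel \cite{BB}. To our knowledge, it has remained open whether every hexagonal projective plane is Moufang. We show that even the last implication in the chain cannot be reversed (Corollary~\ref{cor:hex}).

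The second concerns finite planes. Gleason \cite{Gle} proved that finite $\F_2$-planes are Desarguesian, and the same conclusion holds for finite planes satisfying the Reidemeister condition \cite{KL}. The analogue of Gleason's theorem for odd $p$ is known for planes of order $p^2$ \cite{BS}; see also \cite{KP}. Our examples show that, for $p\geq5$, any proof of this analogue must use finiteness.

The third is the theory of free constructions. The free completion and the rank function $\delta$ used below are due to Hall \cite{Hall}. Our admissible orders are the hyperfree orders of Siebenmann \cite{Sie}, which also play a central role in \cite{HP}. Our starting point is the treatment of generic planes by Conant and Kruckman \cite{CK}. They combine free amalgamation over closed sets with free completion, and they control the result by observing that the completion of a closed subset sits freely inside the completion of the whole. They also use the freedom to decide, one configuration at a time, whether certain triples of points are collinear. We use the same amalgamation, but we make every decision of this kind that concerns a single quadrangle, and we make it as $\PG(2,\F)$ does.

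The danger is that a quadrangle may already generate too much by the time we come to adjoin its subplane. To prevent this, we adjoin subplanes over all untreated quadrangles at once, after two restricted steps of the free completion which take care of the overlaps. The main point is that the new untreated quadrangles then generate at most a complete quadrangle with its diagonal points, or the dual configuration (Propositions~\ref{prop:small} and~\ref{prop:closed}). The bookkeeping is in the spirit of small cancellation theory, with degenerate subplanes in the role of pieces, but no results from that theory are used.

\section{Small configurations}\label{sec:small}

A \emph{partial plane} is a set of points and lines, with an incidence relation, in which two distinct elements have at most one common neighbor. Here \emph{neighbor} means incident element. Subsets carry the induced incidence relation. We write $pq$ for the line joining two points, and $l\wedge m$ for the intersection of two lines. A subset is \emph{closed} if it contains any common neighbor of two of its elements, and a set \emph{generates} the smallest closed set containing it. In a projective plane, we denote this closed set by $\gen S$. A \emph{quadrangle} is a set of four points, no three of which are collinear. Projective planes are assumed to contain a quadrangle.

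The \emph{free completion} $F(A)$ of a partial plane $A$ is the union of a chain $A=F_0(A)\seq F_1(A)\seq\cdots$. To obtain $F_{n+1}(A)$, we take each pair of points or pair of lines in $F_n(A)$ with no common neighbor, and we add a new element adjacent to just these two. They are called its \emph{parents}.

\begin{fact}[{\cite[Section 4.3]{CK}}]\label{fact:closed}
If $E$ is closed in $A$, then the closed subset of $F(A)$ generated by $E$ is a copy of $F(E)$, and its intersection with $A$ is $E$.
\end{fact}

\subsection{Degenerate sets}

\begin{definition}
A subset $S$ of a projective plane is \emph{degenerate} if there are a point $P$ (the \emph{center}) and a line $\ell$ (the \emph{axis}) such that every point of $S$ other than $P$ lies on $\ell$, and every line of $S$ other than $\ell$ passes through $P$. If $F(A)$ is a projective plane, we apply this term to subsets of $A$ by viewing them in $F(A)$.
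\end{definition}

Degeneracy depends only on the incidences in $S$, and on which triples from $S$ have a common neighbor. So it is unaffected by passing from $A$ to an extension in which no new element has three neighbors in $A$. Sets with at most three elements are degenerate. A set $S$ is degenerate if and only if $\gen S$ is, and this happens if and only if $\gen S$ contains no quadrangle \cite{Hall}. In a degenerate set, only the center and the axis can have more than two neighbors.

For a finite partial plane $S$, let $\delta(S)$ be $2|S|$ minus the number of incidences in $S$. Adding an element with $r$ neighbors changes $\delta$ by $2-r$. In particular, $\delta$ does not increase when we add common neighbors. A finite closed degenerate set with at least three elements has one of the following forms.
\begin{itemize}
\itemsep0em
\item $L_{i,j}$: the center lies on the axis, and there are $i$ further points and $j$ further lines. Here $\delta=3+i+j$.
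\item $N_j$, for $j\geq2$: the center is off the axis, and is joined to $j$ points of the axis by $j$ \emph{spokes}. Here $\delta=4+j$. Note that $N_2$ is a triangle.
\end{itemize}

\begin{lemma}\label{lem:depth}
Let $E$ be degenerate, and let $E_1$ consist of $E$ and the common neighbors of pairs from $E$. Then every element of $\gen E\setminus E_1$ is the common neighbor of an element of $E$ and an element of $E_1$.
\end{lemma}
\begin{proof}
Fix a center $P$ and an axis $\ell$, and generate $\gen E$ one element at a time. If $P$ lies on $\ell$, then only $P$ and $\ell$ can have two neighbors in $\gen E$. So at most these two elements are added, and the claim is clear. Suppose $P$ is off $\ell$. A point $q$ on $\ell$ can only be added as $\ell\wedge Pq$. In that case $Pq\in E$, since $Pq$ could only have been added after $q$. Similarly, if $\ell$ is added, then it is added as the join of two points of $E$. Together with the dual statements, this proves the lemma.
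\end{proof}

\begin{lemma}\label{lem:point}
Let $K$ be a finite closed degenerate set, and let $g$ be a point such that $K\cup\{g\}$ is nondegenerate. Then $\delta(K\cup\{g\})\geq8$, and equality implies one of the following.
\begin{enumerate}[$(1)$]
\itemsep0em
\item $K$ is $N_2$, and $g$ lies on no line of $K$.
\item $K$ is $N_3$, and $g$ lies on a spoke.
\item $K$ is $L_{2,1}$, and $g$ lies on no line of $K$.
\item $K$ is $L_{2,2}$, and $g$ lies on a line of $K$ other than the axis.
\end{enumerate}
\end{lemma}
\begin{proof}
The point $g$ lies on at most one line of $K$, and this line is not an axis. Suppose $K$ is $L_{i,j}$. Then $i\geq2$, since otherwise we could keep the center and choose a new axis through $g$. Moreover, at least one line of $K$ other than the axis misses $g$, since otherwise $g$ could serve as the center. So $j\geq1$, and $j\geq2$ if $g$ lies on a line of $K$. Suppose $K$ is $N_j$. If $g$ lies on a spoke then $j\geq3$, since any side of a triangle can serve as its axis. The values of $\delta$ listed above now give the result.
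\end{proof}

An order on a finite partial plane is \emph{admissible} if each element has at most two earlier neighbors. The \emph{weight} of an element with $r$ earlier neighbors is $2-r$, and the element is \emph{free} if its weight is positive. If a subset contains the earlier neighbors of all its elements, then its $\delta$ is the sum of its weights. Finite degenerate sets have admissible orders, since we can list the center and the axis first.

\begin{corollary}\label{cor:eight}
If $S$ is nondegenerate and has an admissible order, then $\delta(S)\geq8$.
\end{corollary}
\begin{proof}
Let $S_0\cup\{g\}$ be the shortest nondegenerate initial segment, with last element $g$. By Lemma~\ref{lem:point} or its dual, $8\leq\delta(\gen{S_0}\cup\{g\})\leq\delta(S_0\cup\{g\})\leq\delta(S)$.
\end{proof}

\subsection{The complete quadrangle}

Let $Q$ be the partial plane consisting of four \emph{vertices} $a,b,c,d$, the six \emph{sides} joining them, and the three \emph{diagonal points}
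\[
x=ab\wedge cd,\qquad y=ac\wedge bd,\qquad z=ad\wedge bc.
\]
Thus $Q$ is the Fano plane with one line deleted, and $\delta(Q)=8$. Let $Q^*$ be its dual, and let $G=Q\setminus\{z\}$. Adding the line $xy$ to $G$ gives a copy of $Q^*$, with diagonal lines $xy$, $ad$, $bc$. So $G$ is self-dual. The elements of $G$ with only two neighbors are $x,y,ad,bc$. The only pairs of points or pairs of lines in $G$ with no common neighbor are $\{x,y\}$ and $\{ad,bc\}$.

\begin{definition}
A partial plane $S$ is \emph{small} if $\delta(S)=8$ and $S$ is isomorphic to a subset of $Q$ which generates $Q$, or to a subset of $Q^*$ which generates $Q^*$.
\end{definition}

When we generate $Q$ or $Q^*$ from a small set, each added element has exactly two neighbors at the time it is added. By looking at the last elements added, we see that a small set is $Q$, or $Q^*$, or a generating subset of $G$. If it has at most eleven elements, then it lies in $G$ and omits one of $x,y,ad,bc$.

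\begin{lemma}\label{lem:subQ}
Up to symmetry, the only proper closed nondegenerate subset of $Q$ is $\{x,y,z,a,ab,ac,ad\}$.
\end{lemma}
\begin{proof}
Let $I$ be such a subset. If $I$ contains at most one diagonal point, then any two of its points are joined in $I$, and any two of its lines meet in $I$. So $I$ is a projective plane with fewer than seven points, which is impossible. Hence we may assume $x,y\in I$. If $I$ contains no vertex, then all its sides pass through one diagonal point, and $I$ is degenerate. So we may assume $a,ab,ac\in I$. If $a$ is the only vertex, then all sides in $I$ pass through $a$. Then $z\in I$, since otherwise $I$ has center $a$ and axis $xy$, and we obtain the stated set. If $d\in I$, then $I=Q$. So, by symmetry, suppose $b\in I$. Then $I$ contains the degenerate set $\{a,b,x,y,ab,ac,bd\}$, which generates $Q$ together with any other element.
\end{proof}

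The next lemma is our means of recognizing small sets. Given an admissible order, the set of \emph{descendants} of an element $g$ is the smallest set which contains $g$, and which contains an element whenever it contains one of its earlier neighbors.

\begin{lemma}\label{lem:shape}
Let $S$ be a finite nondegenerate subset of a projective plane, with $\delta(S)\leq8$. Fix an admissible order on $S$ and a free element $g$, and assume the following.
\begin{enumerate}[$(i)$]
\itemsep0em
\item No other descendant of $g$ is free.
\item Every descendant of $g$ lies in a degenerate set $T\seq S$ which contains the earlier neighbors of each descendant of $g$ in $T\setminus\{g\}$.
\end{enumerate}
Then $S$ is small. Suppose moreover that $|S|\geq12$, and let $K$ be the closed set generated by the non-descendants of $g$. Then, up to duality, $g$ is a vertex of a copy of $Q$ containing $S$, and one of the following holds.
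\begin{enumerate}[$(1)$]
\itemsep0em
\item $g$ has no earlier neighbor, and $K$ is the triangle formed by the other vertices.
\item The other vertices can be named $o,k_1,k_2$ so that $og$ is the only earlier neighbor of $g$, and $K$ is the copy of $N_3$ with axis $k_1k_2$ and spokes $og,ok_1,ok_2$.
\end{enumerate}
Call the diagonal points outside $K$ \emph{tips}. If a tip $x$ lies in $S$, then $x$ and the side $gx$ are descendants of $g$, and the earlier neighbors of $gx$ are its two vertices.
\end{lemma}
\begin{proof}
We may assume $g$ is a point. Let $K_0$ be the set of non-descendants of $g$. It contains the earlier neighbors of its elements. So by $(i)$, $\delta(K_0)$ is $\delta(S)$ minus the weight of $g$. By Corollary~\ref{cor:eight}, $K=\gen{K_0}$ is degenerate. By $(i)$ again, $S\seq\gen{K\cup\{g\}}$, so $K\cup\{g\}$ is nondegenerate. We have
\[
\delta(K\cup\{g\})\leq\delta(K_0\cup\{g\})\leq\delta(S)\leq8.
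\]
So equality holds throughout, we are in one of the four cases of Lemma~\ref{lem:point}, and any neighbor of $g$ in $K$ is an earlier neighbor of $g$.

Let $w$ be a descendant of $g$, and choose $T\ni w$ as in $(ii)$. Then $g\in T$, and $w$ lies in the degenerate set generated by $\gen{T\cap K_0}\cup\{g\}$. By Lemma~\ref{lem:depth}, $S$ is therefore contained in
\[
R=K\cup\{g\}\cup\{gk: k\text{ a point of }K\}\cup\{gk\wedge l: k\text{ a point of }K,\ l\neq gk\text{ a line of }K\}.
\]
Note that $S$ generates $R$. In case $(1)$ of Lemma~\ref{lem:point}, $R$ is a copy of $Q$ whose vertices are $g$ and the points of $K$. In case $(2)$, $R$ is a copy of $Q$ whose vertices are $g$, the center of $K$, and the two points of the axis which are not on the spoke through $g$. In cases $(3)$ and $(4)$, $R$ has eleven elements and is a copy of $Q^*$ with two diagonal lines deleted. So $S$ is small, and if $|S|\geq12$ then we are in one of the first two cases.

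Finally, a tip $x\in S$ is outside $K$, so it is a descendant of $g$ and is not free. Hence both sides through $x$ lie in $S$ and precede $x$. The side $gx$ is also outside $K$, so it has two earlier neighbors, which must be its vertices.
\end{proof}

\subsection{Two steps of the free completion}

For a partial plane $A$, call the elements of $F_1(A)\setminus A$ \emph{first-generation}. Call an element of $F_2(A)\setminus F_1(A)$ \emph{second-generation} if one of its parents lies in $A$. Let $A^+$ consist of $A$ together with all first- and second-generation elements. The only incidences in $A^+$ are those of $A$ and those between an element and its parents. In particular, the only neighbors in $A^+$ of a second-generation element are its parents.

If $D$ is closed in $A$, we identify $D^+$ with the set of elements of $A^+$ all of whose ancestors in $A$ lie in $D$ (an element of $A$ counts as its own ancestor). This set is closed in $A^+$, and $D^+\cap E^+=(D\cap E)^+$ for closed $D$ and $E$. If $D$ is closed and degenerate, then $D^+=\gen D$ by Lemma~\ref{lem:depth}.

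For the rest of the paper, we fix a prime field $\F$ of characteristic different from $2$ and $3$. Place $Q$ in $\PG(2,\F)$, with vertices $(1:\pm1:\pm1)$. The diagonal points are the three coordinate points, and the sides are the lines $X_i=\pm X_j$. Let $M$ consist of $Q$, the three \emph{diagonal lines} $X_i=0$, and the six \emph{harmonic points} $(1:\pm1:0)$, $(1:0:\pm1)$, $(0:1:\pm1)$. We have the following.
\begin{enumerate}[(M1)]
\itemsep0em
\item $M$ is a copy of $Q^+$. The parents of a harmonic point are a diagonal line and a side through the opposite diagonal point.
\item Any two lines of $M$ meet in a point of $M$.
\item The only lines outside $M$ which contain three points of $M$ are the four \emph{polars} $X_1\pm X_2\pm X_3=0$. A polar contains one harmonic point from each diagonal line, and no other point of $M$.
\item Choose a parent of each of the three harmonic points on a polar. If the chosen lines are concurrent, then they are a side and two diagonal lines through one diagonal point.
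\end{enumerate}
The first two statements are immediate. For (M3), up to permutations and sign changes of the coordinates, the pairs of points not joined in $M$ are $\{(1:-1:0),(0:1:-1)\}$ and $\{(1:-1:0),(1:1:1)\}$. They span the lines $X_1+X_2+X_3=0$ and $X_1+X_2-2X_3=0$. At the points of $M$, these two forms take integer values of absolute value at most $4$, so they vanish exactly where they vanish over $\mathbb Q$. For (M4), the parents for the polar $X_1+X_2+X_3=0$ are the lines $X_i=0$ and $X_j+X_k=0$, and the relevant determinants are $0$, $\pm1$, or $\pm2$, with $0$ occurring only in the stated case.

Dually, we obtain a copy $M^*$ of $(Q^*)^+$, with six \emph{harmonic lines} and four \emph{poles}.

Now let $D$ be small. If $D$ is a generating subset of $Q$, then $F(D)=F(Q)$ and $D^+\seq Q^+$. Together with the dual statement, this gives an embedding of $D^+$ in $\PG(2,\F)$ as an induced substructure, which we fix. We have $\delta(D^+)=8$. If $D$ is neither $Q$ nor $Q^*$, then $D^+\seq G^+$, where
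\[
G^+=G\cup\{z,\ xy,\ xz,\ yz,\ xy\wedge ad,\ xy\wedge bc\}
\]
lies in both $Q^+$ and $(G\cup\{xy\})^+$. The next lemma describes the incidences of $\PG(2,\F)$ near $D^+$.

\begin{lemma}\label{lem:coinc}
Let $D$ be small, and view $D^+$ in $\PG(2,\F)$. The following statements and their duals hold.
\begin{enumerate}[$(a)$]
\item If a line outside $D^+$ contains three points of $D^+$, then $D$ is $Q$ and the line is a polar.
\item There is no incident pair $P,\ell\notin D^+$ such that each has two neighbors in $D^+$.
\item Let $l,m,s\in D^+$ be distinct lines through a point $o\in D^+$. Let $p\neq p'$ be points of $D^+\setminus\{o\}$ on $l$, and let $c\neq c'$ be points of $D^+\setminus\{o\}$ on $m$. If $l\in D$ and $p,p'\notin D$, then the lines $cp$, $c'p'$, $s$ are not concurrent at a point outside $D^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $M$ and $M^*$ have admissible orders. So by Corollary~\ref{cor:eight},
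\begin{equation}\label{eq:eight}
\delta(Y)\geq8\quad\text{whenever $D^+\seq Y\seq M$ or $D^+\seq Y\seq M^*$.}
\end{equation}

Part $(a)$. If $D$ is $Q$, use (M3). Otherwise $D^+\seq M^*$, and the line lies in $M^*$ by the dual of (M2). Adding it to $D^+$ contradicts \eqref{eq:eight}.

Part $(b)$. By (M2) and its dual, $D$ is neither $Q$ nor $Q^*$. So $D^+\seq G^+\seq M$ and $P\in M$. Thus $\ell$ contains three points of $M$. It is not a polar, since the only harmonic points in $G^+$ lie on the same diagonal line. So $\ell\in M$, and $D^+\cup\{P,\ell\}$ contradicts \eqref{eq:eight}.

Part $(c)$. Suppose the three lines meet at $w\notin D^+$. A side of $Q$ contains only one harmonic point, so $D$ is not $Q$. Hence $D\seq Q^*$ and $D^+\seq M^*$, and the lines $cp$ and $c'p'$ lie in $M^*$. If $w\in M^*$, then $D^+\cup\{cp,c'p',w\}$ contradicts \eqref{eq:eight}. So $w$ is a pole.

Let $t_1,t_2,t_3$ be the pairwise intersections of the diagonal lines of $Q^*$. By the duals of (M1) and (M3), we may choose the numbering so that the lines $cp,c'p',s$ are $t_1v_1,t_2v_2,t_3v_3$. Here $v_i$ is a point of $Q^*$ on the diagonal line opposite $t_i$, and $t_i,v_i$ are the only points of $M^*$ on $t_iv_i$. So $\{c,p\}=\{t_1,v_1\}$, $\{c',p'\}=\{t_2,v_2\}$, and $o\in\{t_3,v_3\}$.

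One of $l,m$ contains $v_2$, so it is either $v_1v_2$ or $t_1v_2=t_1t_3$. Neither of these lines contains $v_3$, by the dual of (M4) in the first case. So $o=t_3$. Thus $t_1,t_2,t_3\in D^+$, and $l\neq t_1t_2$, so one of $p,p'$ is a point of $Q^*$ outside $D$. It follows that $|D|\leq11$. By symmetry, $D$ lies in $G\setminus\{x\}$ or in $G\setminus\{ad\}$, where $Q^*=G\cup\{xy\}$. But the point $xy\wedge ad$, which is one of the $t_i$, lies in neither $(G\setminus\{x\})^+$ nor $(G\setminus\{ad\})^+$. This is a contradiction.
\end{proof}

\section{Adjoining subplanes}\label{sec:step}

In this section, we carry out one step of the completion. In Section~\ref{subsec:amalgam}, we state the inductive hypothesis and define the extension. The remaining subsections verify that the extension satisfies the hypothesis again.

\subsection{The amalgam}\label{subsec:amalgam}

\begin{definition}
A \emph{stage} is a partial plane $A$, such that $F(A)$ is a projective plane, together with a family $\cB$ of subsets of $A$ called \emph{blocks}, each of which is an $\F$-plane. A set $S\seq A$ is \emph{thin} if its intersection with every block is degenerate. It is \emph{tight} if it is finite, thin, and nondegenerate, and $\delta(S)\leq8$. A \emph{seed} is a maximal tight set. The stage is \emph{good} if the following hold.
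\begin{enumerate}[(G1)]
\itemsep0em
\item Every tight set is small.
\item Every seed is closed.
\item Two distinct tight copies of $Q$ do not share two diagonal points and a side containing neither of them. The dual statement holds for $Q^*$.
\end{enumerate}
\end{definition}

Blocks are closed in any partial plane containing them. In a good stage, every tight set lies in a seed, by (G1). In particular, every quadrangle lies in a block or in a seed.

\begin{lemma}\label{lem:seeds}
In a good stage, distinct seeds have degenerate intersection.
\end{lemma}
\begin{proof}
Suppose $I=S\cap S'$ is nondegenerate. Up to duality, $S$ generates a copy $R\supseteq S$ of $Q$ in $F(A)$. If $I$ generates $R$, then $S\seq\gen I\cap A=I$ by Fact~\ref{fact:closed}, which contradicts the maximality of $S$. So $I$ generates in $R$ a set of the kind described in Lemma~\ref{lem:subQ}. This requires all three diagonal points to lie in $I$. Hence $S=R$, and $I$ consists of the three diagonal points, one vertex, and the three sides through that vertex. The same argument applies to $S'$. The dual description is impossible for $S'$, since $I$ has four points and three lines. This contradicts (G3).
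\end{proof}

Fix a good stage $(A,\cB)$ for the rest of the section. For each seed $D$, let $\Pi_D$ be a copy of $\PG(2,\F)$ containing $D^+$ as in Section~\ref{sec:small}. Choose these copies so that the sets $\Pi_D\setminus D^+$ are disjoint from each other and from $A^+$. Define
\[
A'=A^+\cup\bigcup_D\Pi_D,\qquad \cB'=\cB\cup\{\Pi_D: D\text{ is a seed of }A\},
\]
where the only incidences are those of $A^+$ and those of the planes $\Pi_D$.

We call the elements of $A$ \emph{old}, the elements of $A^+\setminus A$ \emph{shared}, and the remaining elements \emph{private}. The planes $\Pi_D$ are the \emph{new blocks}. The following observations will be used constantly.
\begin{itemize}
\itemsep0em
\item A private element lies in exactly one block, and all its neighbors lie in that block.
\item A block containing a shared element contains its parents.
\item Distinct new blocks $\Pi_D$ and $\Pi_E$ meet in $(D\cap E)^+=\gen{D\cap E}$, which is degenerate.
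\item By (G3), a shared point is a harmonic point of at most one seed isomorphic to $Q$, and dually.
\end{itemize}

\begin{proposition}\label{prop:amalgam}
$(A',\cB')$ is a stage. Any two old points, or two old lines, have a common neighbor in $A'$. No element of $A'\setminus A$ has three old neighbors. Every quadrangle of $A$ lies in a block of $A'$.
\end{proposition}
\begin{proof}
Suppose distinct elements $u,v$ have distinct common neighbors $w,w'$. These four elements do not all lie in $A^+$, so we may assume $w$ is private in $\Pi_D$. Then $u,v\in\Pi_D$, and so $w'\notin\Pi_D$. It follows that $u,v\in D^+$. Since $D^+$ is closed in $A^+$, the element $w'$ is private in another block $\Pi_E$. So $u$ and $v$ lie in $\gen{D\cap E}$, and they have a common neighbor in this set. This gives them two common neighbors in $\Pi_D$, a contradiction. Thus $A'$ is a partial plane.

A shared element has at most two old neighbors by construction, and the same is true of a private element by Lemma~\ref{lem:coinc}$(a)$ and (M3). The other claims are immediate.
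\end{proof}

In particular, a subset of $A$ is degenerate in $A$ if and only if it is degenerate in $A'$.

\subsection{Tight sets}\label{subsec:tight}

Fix a tight set $S\seq A'$, and let $E=S\cap A$. Our goal is to apply Lemma~\ref{lem:shape} to $S$. The obvious order lists old, shared, and private elements in turn. It fails to be admissible when $S$ contains a polar with all its harmonic points, so we treat this situation first.

Call a new block $\Pi$ \emph{critical} if $S$ contains a polar of $\Pi$ together with its three harmonic points, or a pole of $\Pi$ together with its three harmonic lines. We describe the first case, and use the dual definitions in the second. The polar must be the axis of the degenerate set $S\cap\Pi$, so it is unique. Any parent in $S$ of one of the three points passes through the center. If one of these points has both parents in $S$, then it is the center, and the other two have no parent in $S$. So there are two possibilities.
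\begin{itemize}
\itemsep0em
\item \emph{Type I}: one of the three points has no parent in $S$.
\item \emph{Type II}: each of the three points has exactly one parent in $S$.
\end{itemize}
Choose one of the three points and call it \emph{delayed}. In type I, choose one with no parent in $S$. Note that the triples belonging to different critical blocks are disjoint.

We now list $S$ in five parts:
\begin{enumerate}[(P1)]
\itemsep0em
\item the elements of $E$;
\item the first-generation elements;
\item the second-generation elements which are not delayed;
\item for each critical block in turn, its polar or pole, followed by its delayed element;
\item the remaining private elements, one block at a time.
\end{enumerate}
In (P5), fix a center and an axis for each set $S\cap\Pi$, and list these first if they belong to this part. If both belong to this part and they are incident, then by Lemma~\ref{lem:coinc}$(b)$ one of them has at most one non-private neighbor, and we list that one second.

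Every element outside $E$ has at most two earlier neighbors. This is clear for (P2), (P3), and (P4). In (P5), only a center or an axis could have three neighbors in $S$. In a non-critical block, these have at most two non-private neighbors in $S$ by Lemma~\ref{lem:coinc}$(a)$, so our rule suffices. In a critical block with a polar, a private center has at most one non-private neighbor by (M2), and its only other possible earlier neighbor is the polar. The case of a pole is dual.

It follows that $\delta(E)\leq\delta(S)\leq8$. If $E$ were nondegenerate, it would be tight in $A$. It would then lie in a seed $D$, and $S\cap\Pi_D$ would be nondegenerate. So $E$ is degenerate. We give $E$ an admissible order, and this makes the order on $S$ admissible.

\begin{proposition}\label{prop:small}
$S$ is small.
\end{proposition}
\begin{proof}
We choose a free element $g$, none of whose other descendants is free, such that all descendants other than $g$ lie in (P2), (P3), or (P5). This is enough for Lemma~\ref{lem:shape}. Indeed, for a descendant $w\neq g$ which is private, we take $T$ to be the intersection of $S$ with the block of $w$. If $w$ is shared, we take $T$ to consist of $w$ and its ancestors in $S$, which is degenerate because it lies in a closed set generated by at most three elements. For $w=g$ we take $T=\{g\}$. We use the first of the following cases that applies.

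\emph{Case 1: there is a free element in} (P5). Let $g$ be the last one.

\emph{Case 2: there is a critical block of type I.} List this block last in (P4), and let $g$ be its delayed element. Then $g$ is the last free element of $S$.

\emph{Case 3: there is a critical block $\Pi_D$ of type II.} By duality, assume it has a polar $n$. By (M4), the three parents in $S$ are a side $m$ and two diagonal lines of $D^+$, all passing through a diagonal point $t$ of $D$. Let $U$ consist of these three lines, the line $n$, its three harmonic points, and also $t$ if $t\in S$. The set $S\cap\Pi_D$ has center $t$ and axis $n$, so the other diagonal points of $D$ are not in $S$. Therefore the two diagonal lines and the two non-delayed harmonic points are free, and $\delta(E)\leq4$.

The first four elements in an admissible order contain no cycle, so their weights sum to at least $5$. Hence $|E|\leq3$, and we may list $U\cap E$ first. Now $U$ contains the earlier neighbors of all its elements. We have $\delta(U)=7$ if $t\in S$, and $\delta(U)=8$ otherwise. Since $U$ is degenerate and $S$ is not, there is a free element $g$ outside $U$. So $t\in S$, $U$ is a copy of $N_3$, and $g$ is the only free element outside $U$.

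Another critical block would have type II, and would give two free elements outside $U$. So $\Pi_D$ is the only critical block, and (P4) lies in $U$. An element of $E\setminus U$ is free, and so equals $g$. Since $U$ contains no descendant of $g$, this choice has the required properties.

\emph{Case 4: there is no critical block.} Since $S\not\seq\gen E$, there is a free element outside $E$. Let $g$ be the last one. It is shared.
\end{proof}

\subsection{Tight copies of $Q$}

We now extract more information from the previous proof, in order to verify (G3).

\begin{lemma}\label{lem:Q}
Let $S\seq A'$ be tight. The following statements and their duals hold.
\begin{enumerate}[$(a)$]
\item If $|S|=12$, then some element with exactly two neighbors in $S$ is private.
\item If $S$ is a copy of $Q$, then at least two of its diagonal points are private.
\item Suppose $S$ is a copy of $Q$, and $x$ is a private diagonal point with block $\Pi$. Then $\Pi$ contains both vertices of exactly one side through $x$, which we call the \emph{near} side. These two vertices are not private, and they are not both old. The other side through $x$, the \emph{far} side, is not private. No other diagonal point lies in $\Pi$.
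\item Suppose $S$ is a copy of $Q$, and the diagonal point $y$ is not private. Then there is a shared vertex $g$, lying on the near sides of both other diagonal points, such that $gy$ is old and is a parent of $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|S|\geq12$, so we may use the last part of Lemma~\ref{lem:shape}, with the order and the element $g$ chosen above. Up to duality, $g$ is a point.

First, consider Case 3. There $U\seq K$, so $K=U$ and alternative $(2)$ of Lemma~\ref{lem:shape} holds. If the critical block had a pole, then $g$ would be a point on a harmonic line, and not a parent of that line. So $g$ would be private, which is false in Case 3. Thus the critical block has a polar, which is the axis $k_1k_2$.

Now return to the general situation. Let $x\in S$ be a tip, and let $k$ be the other vertex on $gx$. Both $x$ and $gx$ lie in (P2), (P3), or (P5). If $x$ were shared, then its parent $gx$ would be first-generation, and so $g$ and $k$ would be old. But $g$ can be old only in Case 3, where $k$ is a harmonic point. So $x$ is private. Its block contains $gx$, and hence contains the earlier neighbors $g$ and $k$ of $gx$. There are at least two tips, and $S$ omits at most one element of the copy of $Q$. This proves $(a)$ and $(b)$.

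From now on, assume $S$ is a copy of $Q$. Suppose $x$ is a private diagonal point whose block $\Pi$ contains both vertices of a side through $x$. Then $\Pi$ contains the other side through $x$, but not both of its vertices, since $S$ is thin. So this other side is not private. If $\Pi$ contained another diagonal point, or if one of the first two vertices were private, then $\Pi$ would contain sides meeting this other side in both of its vertices. So all of $(c)$ holds for $x$, except possibly the claim that the near vertices are not both old. This applies in particular to the tips.

We claim that we are in Case 4. In Case 1, all descendants of $g$ lie in one block, which is impossible since there are two tips. In Cases 2 and 3, alternative $(2)$ holds. In that situation, let $y=og\wedge k_1k_2$, and let $\Pi_i$ be the block of the tip $gk_i\wedge ok_{3-i}$. The points $k_1,k_2$ and the lines $ok_1,ok_2$ are not private, by the previous paragraph.

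In Case 2, the side $og$ is the polar of a critical block $\Pi$, with harmonic points $o,g,y$. The non-private lines $ok_1$ and $ok_2$ must be the parents of $o$. So $S\cap\Pi$ has center $o$ and axis $og$, and therefore $k_1k_2\notin\Pi$. In particular, $k_1k_2$ is not a parent of $y$, so it is private in another block. It contains the three non-private points $k_1,k_2,y$, and so it is a polar by Lemma~\ref{lem:coinc}$(a)$. Thus $y$ is a harmonic point of two seeds, a contradiction.

In Case 3, let $\Pi_D$ be the critical block. We may assume that the spoke $ok_1$ is a diagonal line of $D^+$. The block $\Pi_1$ contains $k_1$ and its parents, as well as $g$ and $ok_2$. So it contains $o$ and all three spokes. Taking parents of the two diagonal lines, we see that $\Pi_1$ contains all three diagonal points of $D$. It also contains two sides of $D$ through different diagonal points, namely one of the spokes and a parent of $k_1$. These sides meet in a vertex of $D$. So $\Pi_1\cap\Pi_D$ contains a quadrangle, and $\Pi_1=\Pi_D$. But then $S\cap\Pi_D$ contains the nondegenerate set $U\cup\{g\}$. This proves the claim.

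Thus $g$ is shared, which completes the proof of $(c)$ for tips. Under alternative $(1)$, every diagonal point is a tip and we are done. So assume alternative $(2)$, with notation as above. Then $og$ is a parent of $g$. Let $r$ be the other parent. Both $\Pi_1$ and $\Pi_2$ contain $r$, $og$, $o$, $ok_1$, and $ok_2$. So the degenerate set $\Pi_1\cap\Pi_2$ has center $o$ and axis $r$, and its only points on $og$ are $o$ and $g$. If $og$ were first-generation, its parents would be two old points on $og$ in this set. Since $g$ is not old, we conclude that $og$ is old. This proves $(d)$.

It remains to prove $(c)$ for $y$, assuming $y$ is private. Since $og$ is old and $y\notin A^+$, the side $k_1k_2$ is second-generation or private. If it is second-generation, then $k_1$ and $k_2$ are its parents. In either case, $k_1$ and $k_2$ lie in the block of $y$, and they are not both old.
\end{proof}

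\begin{proposition}\label{prop:G3}
$(A',\cB')$ satisfies \textnormal{(G3)}.
\end{proposition}
\begin{proof}
By duality, it suffices to consider distinct tight copies $S,S'$ of $Q$ which share diagonal points $x,y$ and a side $m$ containing neither. By Lemma~\ref{lem:Q}$(b)$, we may assume $x$ is private. Let $\Pi=\Pi_D$ be its block, so $y\notin\Pi$. Let $c,p$ be the vertices of $S$ on the near side of $x$, where $c$ lies on $m$, and let $d$ be the other vertex of $S$ on $m$. Then $d=m\wedge py$, and the far side of $x$ is $dx$. Note that $S$ is determined by $x,y,m,c,p$. Define $c',p',d'$ in the same way for $S'$.

Suppose $c=c'$. Then $p\neq p'$, and so $d\neq d'$. The line $cx$ contains three points $c,p,p'$ of $D^+$, and $x$ lies on two further lines $dx,d'x$ of $D^+$. If $cx\notin D^+$, then $D$ is $Q$ by Lemma~\ref{lem:coinc}$(a)$, and (M2) gives $x\in D^+$. If $cx\in D^+$, then $x$ is a pole and $cx$ is a harmonic line, which contains only two points of $D^+$. Both cases are impossible.

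So $c\neq c'$. Then $m\in\Pi$, and hence $d,d'\in\Pi$. The lines $dp$ and $d'p'$ lie in $\Pi$ and pass through $y\notin\Pi$, so they coincide. Call this line $l$. It follows that $d=d'$, and we denote this point by $o$. The line $s=ox$ is the far side of $x$ in both $S$ and $S'$. Also $p\neq p'$, since $cx\neq c'x$. We claim that $l$ is old, and that $p$ and $p'$ are shared.

First, suppose $y$ is not private. Let $g$ be the vertex of $S$ given by Lemma~\ref{lem:Q}$(d)$. Then $g\in\{c,p\}$, and its parent $gy$ lies in $\Pi$. The only line of $\Pi$ through $y$ is $l$. So $g=p$, and $l$ is old. The same argument applies to $p'$.

Now suppose $y$ is private, with block $\Pi'$. Repeat the argument of the second and third paragraphs with $x$ and $y$ exchanged. It shows that $\Pi'$ contains $m$, all vertices of $S$ and $S'$ on $m$, and the lines joining their common vertex on $m$ to $x$ and to $y$. This common vertex is $o$. So the degenerate set $\Pi\cap\Pi'$ contains the lines $m,l,s$ through $o$ and the points $o,c,c'$ on $m$. It therefore has center $o$ and axis $m$, and each of $c,c',l$ has only one neighbor in it. Since it contains no private elements and is closed under taking parents, $c$, $c'$, and $l$ are old. By Lemma~\ref{lem:Q}$(c)$, $p$ and $p'$ are shared. This proves the claim.

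The line $m$ is not private, since it contains the third diagonal point of $S$, which is outside $\Pi$. So $o$ lies on three lines of $D^+$. One of them is old, so $o$ is not a pole, and hence $o\in D^+$. Now the lines $cp$, $c'p'$, $s$ meet at $x\notin D^+$, contradicting Lemma~\ref{lem:coinc}$(c)$.
\end{proof}

\subsection{The new seeds}

\begin{proposition}\label{prop:closed}
Every seed of $(A',\cB')$ is closed.
\end{proposition}
\begin{proof}
Let $S$ be a seed, and suppose $w\in A'\setminus S$ has distinct neighbors $u,v\in S$. Since $S\cup\{w\}$ is not tight, it is not thin. So there is a block $\Pi\ni w$ such that, for $T=S\cap\Pi$ and $K=\gen T\seq\Pi$, the set $K\cup\{w\}$ is nondegenerate. In particular $w\notin K$, so we may assume $v\notin\Pi$. Then $w$ is the only neighbor of $v$ in $\Pi$. Using Lemma~\ref{lem:point} and its dual, we obtain the following.
\begin{enumerate}[$(i)$]
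\itemsep0em
\item $v\notin K$, and $v$ has no neighbor in $K$.
\item $\delta(K)\geq6$. If $\delta(K)=6$, then $K$ contains three elements of the same sort as $w$, and $w$ has no neighbor in $K$. In that case $u\notin\Pi$, so $(i)$ holds for $u$ as well.
\end{enumerate}

We first show that $S\cup K$ is not contained in a copy of $Q$ or $Q^*$ in $F(A')$. Suppose otherwise, and view this copy inside the Fano plane. If $\delta(K)\geq7$, then $K$ is $N_3$ or $L_{2,2}$, since no element has more than three neighbors. In the Fano plane, every element has a neighbor in such a set, contradicting $(i)$. If $\delta(K)=6$ and $w$ is a point, then $u$ and $v$ are two lines which miss three given points. This is impossible in the Fano plane, and the case where $w$ is a line is dual.

If $S$ is a copy of $Q$, then $\Pi$ contains at most one diagonal point, by parts $(b)$ and $(c)$ of Lemma~\ref{lem:Q}. So $K\seq S$, which we have just excluded. Dually, $S$ is not a copy of $Q^*$. Hence $S$ is a generating subset of a copy of $G$ in $F(A')$, whose elements we label as in Section~\ref{sec:small}. Let $T_1$ be the closed subset of $G$ generated by $T$.

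Suppose $T_1$ contains at most two of $x,y,ad,bc$. Then $K$ is $T_1$, or $T_1\cup\{z\}$, or $T_1\cup\{xy\}$, and we again have a contradiction. So, up to symmetry and duality, $ad,bc,x\in T_1$. Since $T_1$ is degenerate and closed in $G$, there are three possibilities up to symmetry.

If $T_1=\{ad,bc,x,y\}$, then every other element of $G$ has a neighbor in $T_1$, contradicting $(i)$. If $T_1=\{ad,bc,x\}$, then $K=T_1\cup\{z,xz\}$ is $L_{1,2}$. By $(ii)$, $u$ and $v$ are points of $G\setminus K$ on no line of $K$. But $y$ is the only such point.

So $T_1=\{ad,bc,x,ab,a,b\}$, and $\delta(T_1)=7$. The other elements of $G$ form a cycle $y,ac,c,cd,d,bd$, in which every element except $y$ has exactly one neighbor in $T_1$. By $(i)$, $v=y$, and so $w$ is a line. Adding to $T_1$ a proper subset of this cycle which contains $y$ increases $\delta$ by at least $2$. Since $\delta(S\cup T_1)\leq8$, we conclude that $S\cup T_1=G$. If $S\neq G$, then the last element added in generating $T_1$ from $T$ has just two neighbors in $G$, both in $T_1$. There is no such element, so $S=G$.

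We have shown that $S=G$ and that, if $w$ is a line, then some block meets $S$ in $\{ad,bc,x,ab,a,b\}$, up to symmetry. Dually, if $w$ is a point, then some block meets $S$ in $\{x,y,ad,a,ab,ac\}$, up to symmetry. A block of the first kind contains the point $z$, which is then another choice for $w$. Similarly, a block of the second kind contains the line $xy$. So blocks of both kinds exist. The first contains $ad$ and $bc$, but omits a neighbor of each. The second does the same for $x$ and $y$. Hence none of $x,y,ad,bc$ is private, contradicting Lemma~\ref{lem:Q}$(a)$.
\end{proof}

Propositions~\ref{prop:amalgam}, \ref{prop:small}, \ref{prop:G3}, and~\ref{prop:closed} together give the result of this section.

\begin{theorem}\label{thm:step}
If $(A,\cB)$ is a good stage, then so is $(A',\cB')$.
\end{theorem}

\section{Hexagonal planes}\label{sec:planes}

In this section, we iterate Theorem~\ref{thm:step}. We use the following form of the \emph{Reidemeister condition}. Let $e_1,e_2,e_3$ be distinct points on a line $\ell$, let $o$ be a point off $\ell$, and let $u_i$ be a point on $oe_i$ other than $o$ and $e_i$. For $\{i,j,k\}=\{1,2,3\}$, let $w_k=u_ie_j\wedge u_je_i$. The condition says that the three lines $w_ke_k$ are concurrent. It holds whenever $\ell$ is a translation line, since with $o$ as origin the three lines pass through $u_1+u_2+u_3$. In particular, it holds in every Moufang plane.

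\begin{theorem}\label{thm:main}
Let $\F$ be a prime field of characteristic different from $2$ and $3$, and let $(\Sigma_i)_{i\in I}$ be a possibly empty family of $\F$-planes. Then there is an $\F$-plane $\Sigma$, of cardinality $\aleph_0+\sum_{i\in I}|\Sigma_i|$, which contains the $\Sigma_i$ as pairwise disjoint subplanes, and in which the Reidemeister condition fails.
\end{theorem}
\begin{proof}
Let $A_0$ be the disjoint union of the planes $\Sigma_i$, three isolated lines $r_1,r_2,r_3$, and a copy of $N_3$ with center $o$ and points $e_1,e_2,e_3$ on its axis. Take the planes $\Sigma_i$ as blocks. Then $A_0$ is a stage, and we check that it is good.

A tight set $S$ meets each component of $A_0$ in a degenerate set. Order these intersections admissibly, one after another, and let $g$ be the last free element. All descendants of $g$ lie in one component, so Lemma~\ref{lem:shape} gives (G1). The closed set generated by $S$ is obtained by closing up within each component. It is again tight, which gives (G2). Finally, $Q$ and $Q^*$ are connected and nondegenerate, so they have no tight copies and (G3) is vacuous.

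By Theorem~\ref{thm:step}, we can define good stages $A_{n+1}=A_n'$ for all $n$. Let $\Sigma$ be their union, which has the stated cardinality. By Proposition~\ref{prop:amalgam}, $\Sigma$ is a projective plane in which every quadrangle lies in a block. Each block is a subplane of $\Sigma$ and an $\F$-plane. So $\Sigma$ is an $\F$-plane.

It remains to find a failure of the Reidemeister condition. The points $u_i=r_i\wedge oe_i$ are first-generation over $A_0$. For $i\neq j$, the lines $u_ie_j$ are six distinct second-generation lines. We claim that $u_ie_j$ and $u_je_i$ do not meet in $A_1$. They have no common parent, so a common point would be private. The corresponding seed of $A_0$ would contain $r_i$, $r_j$, and the triangle with vertices $o,e_i,e_j$. Since $\delta$ is additive over components, this seed would have $\delta\geq10$, which is absurd.

So each $w_k=u_ie_j\wedge u_je_i$ is first-generation over $A_1$. Neither of its parents contains $e_k$, so the line $w_ke_k$ is second-generation over $A_1$. Suppose the three lines $w_ke_k$ have a common point. By Proposition~\ref{prop:amalgam}, this point lies in $A_2$. It is not a common parent, so it is private, and by Lemma~\ref{lem:coinc}$(a)$ it is a pole of a seed of $A_1$ isomorphic to $Q^*$. The points $w_1,w_2,w_3$ are then the pairwise intersections of the three diagonal lines of this seed, and so they have only three parents in total. But their parents are the six lines $u_ie_j$. This contradiction finishes the proof.
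\end{proof}

\begin{corollary}\label{cor:hex}$~$
\begin{enumerate}[$(a)$]
\item There is a countable hexagonal projective plane which does not satisfy the Reidemeister condition. In particular, the hexagonal condition implies neither the little Pappus theorem nor the little Desargues theorem.
\item For each prime $p\geq5$, there is a countably infinite non-Moufang plane in which every quadrangle generates a copy of $\PG(2,p)$.
\item Every Desarguesian plane of characteristic different from $2$ and $3$ is a subplane of a hexagonal plane which is not Moufang.
\end{enumerate}
\end{corollary}
\begin{proof}
For $(a)$ and $(b)$, apply Theorem~\ref{thm:main} to the empty family, with $\F=\mathbb Q$ or $\F=\F_p$. For $(c)$, note that a plane over a division ring with prime field $\F$ is an $\F$-plane.
\end{proof}

\begin{remark}
In all of these planes, the diagonal points of every quadrangle are non-collinear. Under this hypothesis, the theorem of the complete quadrilateral, which says that harmonic conjugates do not depend on the auxiliary points used to construct them, characterizes Moufang planes (see \cite{Mou33,Pic}). So harmonic conjugation is well defined within the subplane generated by any one quadrangle of $\Sigma$, but not in $\Sigma$ itself. In Moufang's notation, $D_8$ does not imply $D_9$.
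\end{remark}

\begin{remark}
The assumption on the characteristic is used only in (M1)--(M4). In characteristic $3$, each polar also passes through a vertex of $Q$, and so (M3) fails. In characteristic $2$, the diagonal points of $Q$ are collinear, and so (M1) fails. In fact, Theorem~\ref{thm:main} is false in characteristic $2$, since $\F_2$-planes satisfy the Reidemeister condition \cite{Gle}.
\end{remark}

Our construction says nothing about finite planes, and it leaves the following questions open.

\begin{question}
Is there an $\F_2$-plane or an $\F_3$-plane which is not Moufang? Is there a non-Moufang plane satisfying the Reidemeister condition?
\end{question}

\begin{thebibliography}{99}

\bibitem{BB}
W.~Blaschke and G.~Bol, \emph{Geometrie der Gewebe}, Springer, Berlin, 1938.

\bibitem{BS}
A.~Blokhuis and P.~Sziklai, \emph{On planes of order $p^2$ in which every quadrangle generates a subplane of order $p$}, Geom. Dedicata \textbf{79} (2000), 341--347.

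\bibitem{CK}
G.~Conant and A.~Kruckman, \emph{Independence in generic incidence structures}, J. Symb. Log. \textbf{84} (2019), no.~2, 750--780.

\bibitem{Dem}
P.~Dembowski, \emph{Finite geometries}, Springer, Berlin, 1968.

\bibitem{Gle}
A.~M. Gleason, \emph{Finite Fano planes}, Amer. J. Math. \textbf{78} (1956), 797--807.

\bibitem{Hall}
M.~Hall, \emph{Projective planes}, Trans. Amer. Math. Soc. \textbf{54} (1943), 229--277.

\bibitem{HP}
T.~Hyttinen and G.~Paolini, \emph{First-order model theory of free projective planes}, Ann. Pure Appl. Logic \textbf{172} (2021), no.~2, 102888.

\bibitem{KP}
W.~M. Kantor and T.~Penttila, \emph{Planes in which every quadrangle lies on a unique Baer subplane}, Des. Codes Cryptogr. \textbf{65} (2012), 157--161.

\bibitem{KL}
O.~H. Kegel and H.~L\"uneburg, \emph{\"Uber die kleine Reidemeisterbedingung II}, Arch. Math. \textbf{14} (1963), 7--10.

\bibitem{Mou31}
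R.~Moufang, \emph{Zur Struktur der projektiven Geometrie der Ebene}, Math. Ann. \textbf{105} (1931), 536--601.

\bibitem{Mou33}
R.~Moufang, \emph{Alternativk\"orper und der Satz vom vollst\"andigen Vierseit $(D_9)$}, Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933), 207--222.

\bibitem{Pic}
G.~Pickert, \emph{Projektive Ebenen}, second edition, Springer, Berlin, 1975.

\bibitem{Sie}
L.~C. Siebenmann, \emph{A characterization of free projective planes}, Pacific J. Math. \textbf{15} (1965), 293--298.

\bibitem{Sko}
L.~A. Skornyakov, \emph{Projective planes}, Uspekhi Mat. Nauk \textbf{6} (1951), no.~6, 112--154.

\end{thebibliography}
\end{document}
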